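\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assmp}{Assumption}

\title{Gaussian Concentration of Stochastic Approximation\\ Under Heavy-Tailed Markovian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiplicative or heavy-tailed noise makes the error of stochastic approximation heavy-tailed, even after Polyak--Ruppert averaging. Agrawal, Maguluri and Zubeldia asked whether averaging can be modified so that it keeps the optimal asymptotic covariance and has lighter tails. We show that the tails can be made Gaussian, with exactly that covariance. The modification clips each update against a scalar budget that is refilled at a constant rate, and restarts the iterate when it leaves a ball. It uses neither the horizon nor the confidence level. For regenerative Markovian noise with two moments (slightly more if large values can cluster), the $(1-\delta)$-quantile of the averaged error after $k$ steps is, in any norm, $1+o(1)$ times that of the efficient Gaussian law whenever $\log(1/\delta)=o(k)$. A non-asymptotic sub-Gaussian bound holds for every $k$ and every $\delta$, and its maximal version has the constant of the law of the iterated logarithm. For non-differentiable operators and noise with $p\in(1,2]$ moments, the last iterate attains the optimal rate $(\log(1/\delta)/k)^{1-1/p}$ at all confidence levels. The algorithm uses an upper bound on the size of the solution and another on the size of the noise. We prove that no algorithm is sub-Gaussian at all levels if either bound is missing. Given more than two moments, both can be dropped at the cost of an arbitrarily slowly growing factor in the range of $\log(1/\delta)$.
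\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Stochastic approximation (SA) goes back to \citet{robbins}. It finds a fixed point $x^*$ of an operator $\bar F:\R^d\to\R^d$ from noisy evaluations $F(x,S_k)$ through the recursion
\begin{equation}\label{eq:sa}
x_{k+1}=x_k+\alpha_k\big(F(x_k,S_k)-x_k\big),\qquad \alpha_k=\frac{\alpha}{(k+1)^z}.
\end{equation}
Stochastic gradient descent (SGD), temporal-difference learning and $Q$-learning all have this form. In the last two, the data $\{S_k\}_{k\ge0}$ form a Markov chain.

The classical asymptotic theory has a sharp conclusion. For $z\in(1/2,1)$, the average $y_k=k^{-1}\sum_{i<k}x_i$ satisfies $\sqrt k(y_k-x^*)\Rightarrow N(0,\Gamma)$ \citep{ruppert,polyak}, and the matrix $\Gamma$ is optimal in the local minimax sense \citep{duchi}. It is natural to hope that the error also obeys the tail bounds of $N(0,\Gamma/k)$.

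Recent work shows that it does not. With bounded multiplicative noise and $z=1$, the tail is in general only sub-Weibull \citep{cmz}. For $z<1$ it can be heavier than every Weibull tail, and averaging does not help \citep{kz}. \citet{amz} extended this picture to finite-state Markovian noise with a heavy-tailed additive part. They observed that efficiency seems to come at the price of worse tails, and the first open problem they list is whether a modification of averaging can have both the optimal covariance and lighter tails. They also ask for sharper bounds under heavy-tailed noise, and whether the $\log k$ in their maximal bounds can be reduced.

There are two standard remedies: start with a small step, or clip the updates. Both are tuned to a chosen failure probability $\delta$. They improve one quantile of the error, whereas the question is about its whole distribution.

\subsection{Our contributions}
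We add two safeguards to \eqref{eq:sa}. The resulting algorithm makes one query per step, stores one extra scalar, and does not depend on $\delta$ or on the horizon. The noise may be Markovian, multiplicative and heavy-tailed at once, and the state space need not be finite. Table~\ref{tab} gives an overview.

\begin{enumerate}
\item \textbf{Gaussian tails with the optimal covariance.} For every $k$, every $\delta\le 1/2$ and every unit vector $u$, with probability at least $1-\delta$,
\[
\ip{u}{y_k-x^*}\le\Big(\sqrt{2u^\top\Gamma u}+o(1)\Big)\sqrt{\frac{\log(2/\delta)}{k}}.
\]
The $o(1)$ term is bounded, and it vanishes as $k/\log(2/\delta)\to\infty$ (Theorem~\ref{th:avg}). In this whole range the quantiles of the error are asymptotically equal to those of $N(0,\Gamma/k)$ (Corollary~\ref{cor:quantile}). For a finite chain with heavy-tailed marks, finite variance is enough. This answers the question of \citet{amz} on averaging.

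\item \textbf{Optimal maximal bounds without smoothness.} Under a Lyapunov condition alone and $p\in(1,2]$ moments, the last iterate satisfies
\[
|x_k-x^*|\le C\Big(\frac{\log(e/\delta)+\log\log(k+2)}{k}\Big)^{1-1/p}\quad\text{for all }k\ge1,
\]
with probability at least $1-\delta$, for every $\delta$ (Theorem~\ref{th:last}). It no longer matters whether the random operator can be expansive.

\item \textbf{The prior knowledge that is needed.} The safeguards use upper bounds on $|x^*|$ and on a moment of the noise. Without either one, no algorithm is sub-Gaussian at all levels (Theorem~\ref{th:imp}). If $p>2$ and neither is known, Gaussian quantiles are still attained for $\log(1/\delta)\le k/\omega_k$, where $\omega_k\to\infty$ as slowly as desired (Theorem~\ref{th:free}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|p{3.5cm}||p{3.7cm}|c|p{3.7cm}|}
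\hline
 & Noise & Uses $\delta$ & Squared error\\\hline
\citet{amz}, $z=1$ & finite chain, bounded additive part & no & $\tilde O\big(\log(1/\delta)^{2\alpha D+1}/k\big)$\\\hline
\citet{amz}, $z=1$ & finite chain, Pareto part of index $\theta$ & no & $\tilde O\big((k/\delta)^{4/\theta}/k\big)$ if $D\le0$, larger if $D>0$\\\hline
\citet{kz}, averaged & multiplicative martingale & no & in general not sub-Weibull\\\hline
\citet{chandak} & bounded multiplicative martingale & yes & $O\big(\log(k/\delta)/k\big)$\\\hline
Theorem~\ref{th:last} & Markovian, two moments & no & $O\big(\log(\delta^{-1}\log k)/k\big)$\\\hline
Corollary~\ref{cor:quantile}, averaged & Markovian, two moments (see Assumption~\ref{a:avg}) & no & efficient Gaussian quantile, up to a factor $1+o(1)$\\\hline
\end{tabular}
\caption{Bounds holding with probability at least $1-\delta$. The first four rows concern the plain recursion and the last two the safeguarded one. The parameter $D$ of \citet{amz} measures how expansive the random operator can be; the first row takes $D>0$.}
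\label{tab}
\end{table}

\subsection{Challenges \& Our Techniques}\label{sec:challenges}
For this discussion take $p=2$, fix a horizon $n$, and let $\ell=\log(1/\delta)$.

\medskip
\noindent\textbf{Challenge 1: The right clipping level depends on $\delta$.} Clipping at level $\tau$ costs $n/\tau$ in accumulated bias and $\tau\ell$ in deviations. The balanced level $\tau=\sqrt{n/\ell}$ is different for each $\delta$. We replace the level by a budget. The budget gains $c$ units per step, and an update of size $r$ costs $r^2$. An update is shortened only when the budget cannot pay for it. This rule has two properties.
\begin{enumerate}
\item The squared sizes of the first $n$ updates sum to at most $cn$. Hence any $m$ of them have total size at most $\sqrt{cnm}$.
\item A new clipping requires a random walk with negative drift to climb above its starting point. Hence the number of clippings over the entire infinite run has a geometric tail.
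\end{enumerate}
Now compare our updates with those truncated at the balanced level $\tau$. With probability $1-e^{-\ell}$ they differ at $O(\ell)$ observations above $\tau$ and at $O(\ell)$ clipped observations below $\tau$. Each group contributes $O(\sqrt{n\ell})$. A single run therefore imitates the correctly tuned truncation for every $\ell$.

\medskip
\noindent\textbf{Challenge 2: The exact covariance.} A discrepancy of order $\sqrt{n\ell}$ would change the constant. We compare instead with a slightly lower level $\tau=o(\sqrt{n/\ell})$. By uniform integrability only $o(\ell)$ observations exceed it, and the discrepancy becomes $o(\sqrt{n\ell})$. At very high confidence the iterates do make large excursions, so we cannot confine them to a small neighborhood of $x^*$. We bound the sum of their squared errors instead, and charge each restart to the drop it causes in the Lyapunov function.

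\medskip
\noindent\textbf{Challenge 3: Large values come in clusters.} A Markov chain can produce many large observations in a row. We therefore truncate whole regeneration cycles in the analysis. The cycles that are too heavy have total length $O(\ell)$, and the budget limits their effect whatever happens inside them. The algorithm never needs to identify the cycles.

\subsection{Related Literature}
\textit{General stochastic approximation.} The closest work is \citet{amz}, which builds on \citet{cmz}. We use their form of Lyapunov condition and their idea of comparing the algorithm with a truncated process. Their impossibility results concern the plain recursion, so they do not conflict with ours. \citet{chandak} obtains a sub-Gaussian bound for bounded multiplicative martingale noise by letting the step size depend on $\delta$.

\textit{Averaging.} Non-asymptotic bounds whose leading term involves $\Gamma$ appear in \citet{mou} and \citet{durmus} for linear SA. \citet{kz} treat general averaged SA with $\delta$-independent steps. Their leading term is sub-Gaussian, but their higher-order terms have heavier tails, and they show that this is inherent to the method.

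\textit{Clipped gradient methods.} Clipping yields logarithmic dependence on $1/\delta$ under weak moment conditions \citep{gorbunov,sadiev,das}, with parameters chosen in terms of $\delta$ and the horizon. \citet{sarkar} use clipping with heavy-tailed Markovian gradients. \citet{suvorikova} show that a fixed threshold can change both the limit and the covariance of averaged SGD. They recover the unclipped covariance in a linear model with $p>2$ moments, by clipping the centered noise at a horizon-dependent level.

\textit{Mean estimation.} \citet{catoni} and \citet{leevaliant} attain the Gaussian constant for a scalar mean with estimators that depend on $\delta$. \citet{dllo} introduced estimators that work for many $\delta$ at once and showed that these need prior information. Their estimators use a stored i.i.d.\ sample.

\textit{Other ingredients.} Our budget follows the recursion of \citet{lindley}, and it resembles the leaky-bucket regulators of communication networks \citep{turner}. We have not seen it used to set clipping levels. Restarting upon leaving a ball is due to \citet{chenzhu}; see also \citet{andrieu}. The change of measure in Section~\ref{sec:free} follows \citet{bahadur}.

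\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and its operator norm, and $\|\cdot\|$ for an arbitrary norm on $\R^d$ with dual $\|\cdot\|_*$. The predictable covariation of a martingale $X$ is $\langle X\rangle$, and $\E[U;B]=\E[U\one_B]$. For $k\ge1$ and $\delta\in(0,1)$, let
\[
\ell(k,\delta)=\log(e/\delta)+\log\log(k+2).
\]
Constants may depend on the model, including $d$, and on the parameters of the algorithm. They never depend on $k$ or $\delta$.

\section{Concentration for safeguarded stochastic approximation}\label{sec:main}

\subsection{Model and Notation}
Let $\{S_k\}_{k\ge0}$ take values in a measurable space, and put $G(x,s)=F(x,s)-x$. Additive noise is treated as part of $S_k$.

\begin{assmp}[Regenerative noise]\label{a:noise}
There are random times $0=T_0<T_1<\cdots$ such that the cycles $(S_{T_j},\dots,S_{T_{j+1}-1})$, $j\ge0$, are independent, and are identically distributed for $j\ge1$. There is a function $w\ge1$ with
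\[
|G(0,s)|\le w(s),\qquad |G(x,s)-G(x',s)|\le w(s)|x-x'|.
\]
Let $\nu_j=T_{j+1}-T_j$ and $Y_j=\sum_{i=T_j}^{T_{j+1}-1}w(S_i)$ be the length and the weight of cycle $j$. For some $p>1$ and $\lambda>0$,
\[
\E\big[e^{\lambda\nu_0}\big]<\infty,\qquad \E\big[Y_1^p\,e^{\lambda\nu_1}\big]<\infty.
\]
\end{assmp}

The exponential moments concern only the lengths of the cycles. Section~\ref{sec:appl} verifies the assumption for several classes of chains. Define
\[
\bar G(x)=\frac{1}{\E\nu_1}\,\E\sum_{i=T_1}^{T_2-1}G(x,S_i),\qquad
\Xi_j(x)=\sum_{i=T_j}^{T_{j+1}-1}\big(G(x,S_i)-\bar G(x)\big).
\]
Thus $\bar F(x)=x+\bar G(x)$ is the stationary mean of $F(x,\cdot)$, and $\E\,\Xi_j(x)=0$ for $j\ge1$.

\begin{assmp}[Lyapunov function]\label{a:lyap}
There are $x^*\in\R^d$, constants $\eta>0$ and $K\ge1$, and a function $M$ with $K$-Lipschitz gradient such that, for all $x$,
\[
K^{-1}|x|^2\le M(x)\le K|x|^2,\qquad \ip{\nabla M(x-x^*)}{\bar G(x)}\le-\eta M(x-x^*).
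\]
\end{assmp}

This holds if $\bar F$ is a contraction in any norm, with $M$ a generalized Moreau envelope \citep[Section 2.3]{amz}; see also \citet{cmss}. It also holds for stable linear SA and for SGD on strongly convex objectives.

\medskip
\noindent\textbf{The algorithm.} Its parameters are $p$, the step sizes $\alpha_k=\alpha/(k+1)^z$, refill rates $c_k>0$ and radii $R_k>0$. Start from $x_0=0$ with budget $b_0=c_0$. At step $k\ge0$, compute
\begin{equation}\label{eq:alg}
\begin{aligned}
&r_k=\frac{|G(x_k,S_k)|}{1+|x_k|},\qquad \hat r_k=\min\{r_k,\,b_k^{1/p}\},\qquad b_{k+1}=b_k-\hat r_k^{\,p}+c_{k+1},\\
&\hat G_k=\frac{\hat r_k}{r_k}\,G(x_k,S_k),\qquad x_k'=x_k+\alpha_k\hat G_k,\qquad
x_{k+1}=\begin{cases}x_k',&|x_k'|\le R_k,\\ 0,&|x_k'|>R_k,\end{cases}
\end{aligned}
\end{equation}
with $0/0=1$. We say that step $k$ is \emph{clipped} if $\hat r_k<r_k$, and that it is a \emph{restart} if $|x_k'|>R_k$. A restart does not reset the step size, the budget or the average $y_k=k^{-1}\sum_{i<k}x_i$.

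\begin{assmp}[Conditions on the safeguards]\label{a:tune}
We have $R_k\equiv R\ge R_*$ and $c_k\equiv c\ge c_*$, where
\[
R_*=(1+K)|x^*|+\sqrt K,\qquad c_*=2\,\E\sum_{i=T_1}^{T_2-1}w(S_i)^p.
\]
\end{assmp}

Only upper bounds on $R_*$ and $c_*$ are needed. The step size conditions of \citet{amz} likewise involve $|x^*|$ and the size of the noise. Our last assumption is used only for averaging.

\begin{assmp}[Conditions for averaging]\label{a:avg}\leavevmode
\begin{enumerate}
\item There is a matrix $A$, all of whose eigenvalues have positive real part, such that $|\bar G(x)+A(x-x^*)|\le K|x-x^*|^2$ for all $x$.
\item Either $p>2$, or $p=2$ and there is a random variable $W\ge0$ with $\E W^2<\infty$ such that $\PP(w(S_k)>v\mid S_0,\dots,S_{k-1})\le\PP(W>v)$ for all $k\ge0$ and all $v$.
\end{enumerate}
\end{assmp}

Under this assumption, the long-run covariance of the noise at $x^*$ and the Polyak--Ruppert covariance are
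\[
\Sigma=\frac{\Cov(\Xi_1(x^*))}{\E\nu_1},\qquad \Gamma=A^{-1}\Sigma A^{-\top}.
\]

\subsection{Main results}
We begin with the last iterate. Here $\bar F$ need not be differentiable and the variance may be infinite.

\begin{theorem}\label{th:last}
Let Assumptions~\ref{a:noise}--\ref{a:tune} hold with $p\in(1,2]$, and let $z=1$ and $\alpha\ge2/\eta$. There is a constant $C$ such that, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
|x_k-x^*|\le C\Big(\frac{\ell(k,\delta)}{k}\Big)^{1-1/p}\qquad\text{for all }k\ge1.
\]
For a single fixed $k$, the bound holds with $\log(e/\delta)$ in place of $\ell(k,\delta)$.
\end{theorem}

The fixed-$k$ rate is minimax optimal already for estimating a scalar mean from i.i.d.\ data with $\delta$ known \citep[Theorem 3.1]{dllo}. Our main result concerns the average.

\begin{theorem}\label{th:avg}
Let Assumptions~\ref{a:noise}--\ref{a:avg} hold, and let $z\in(1/2,1)$ and $\alpha>0$.
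\begin{enumerate}
\item There are a constant $C$ and a non-increasing function $\eps:(0,\infty)\to(0,1]$ with $\eps(\infty)=0$ for which the following holds. For all $k\ge1$, $\delta\in(0,1/2]$ and unit vectors $u$, with probability at least $1-\delta$,
\[
\ip{u}{y_k-x^*}\le\Big(\sqrt{2u^\top\Gamma u}+C\eps(k/\ell)\Big)\sqrt{\frac{\ell}{k}},\qquad \ell=\log(2/\delta).
\]
If $p>2$, one can take $\eps(t)=\min\{1,t^{-\gamma}\}$ with $\gamma=\frac14\min\{\frac12-\frac1p,\frac{1-z}2,z-\frac12\}$.
\item We have $\sqrt k\,(y_k-x^*)\Rightarrow N(0,\Gamma)$.
\item If $L_k\to\infty$ and $L_k/k\to0$, then $\sqrt{k/L_k}\,(y_k-x^*)$ satisfies the large deviation principle with speed $L_k$ and rate function $v\mapsto\sup_u\{\ip uv-\frac12u^\top\Gamma u\}$.
\end{enumerate}
\end{theorem}

Fix a norm $\|\cdot\|$ and let $\sigma^2=\max_{\|u\|_*\le1}u^\top\Gamma u$. Let $q_k(\delta)$ and $q_\Gamma(\delta)$ be the $(1-\delta)$-quantiles of $\sqrt k\,\|y_k-x^*\|$ and of $\|N(0,\Gamma)\|$.

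\begin{corollary}\label{cor:quantile}
In the setting of Theorem~\ref{th:avg}, suppose that $\Gamma\ne0$. Then
\[
\frac{q_k(\delta_k)}{q_\Gamma(\delta_k)}\longrightarrow1\qquad\text{for every sequence }\delta_k\in(0,1/2]\text{ with }\log(1/\delta_k)=o(k).
\]
\end{corollary}

\begin{corollary}\label{cor:max}
In the setting of Theorem~\ref{th:avg}, for each $\rho>0$ there is a constant $C_\rho$ such that, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\|y_k-x^*\|\le(\sigma+\rho)\sqrt{\frac{2\ell(k,\delta)}{k}}+C_\rho\Big(\frac1{\sqrt k}+\frac{\ell(k,\delta)}{k}\Big)\qquad\text{for all }k\ge1.
\]
\end{corollary}

\begin{remark}
The leading constant cannot be improved by any method. If $G(x,s)=s-Ax$ and the $S_k$ are i.i.d.\ Gaussian, then finding $x^*$ is the same as estimating the mean of $N(x^*,\Gamma)$. The Gaussian quantile is then a minimax lower bound in each direction and at each level \citep[Proposition 6.1]{catoni}.
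\end{remark}

\begin{remark}
Almost surely, only finitely many steps are clipped (Lemma~\ref{l:budget}). This is why the budget does not distort the limit or the covariance, as a fixed threshold can.
\end{remark}

\subsection{Illustrations and Applications}\label{sec:appl}

\subsubsection{Finite chains with heavy-tailed marks}
Let $S_k=(s_k,Z_k)$, where $\{s_k\}$ is a finite irreducible chain. Suppose that, given the chain, the $Z_k$ are independent with laws depending only on $s_k$, and that $w(S_k)$ has a finite $p$-th moment under each of these laws. Cut the path at the visits to a fixed state. The cycle lengths have geometric tails, and Minkowski's inequality gives $\E[Y_1^p\mid\{s_k\}]\le C\nu_1^p$. So Assumption~\ref{a:noise} holds.

Given the past, the law of $w(S_k)$ is a mixture of finitely many fixed laws. Thus part 2 of Assumption~\ref{a:avg} holds when $p=2$. This class contains i.i.d.\ data. It also contains the model $F(x,s_k)+Z_k$ of \citet{amz} when $F$ is Lipschitz and the $Z_k$ are i.i.d.

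\subsubsection{Geometrically ergodic chains}
Let $\{S_k\}$ be an irreducible, geometrically ergodic chain on a countable space, started at a fixed state. Suppose that $w^q$ has finite stationary mean for some $q>p$. Hitting and return times of a state have exponential moments \citep[Chapter 15]{mt}. Moreover,
\[
Y_1^p\le\nu_1^p\Big(\sum_{i=T_1}^{T_2-1}w(S_i)^q\Big)^{p/q},
\]
and the sum has finite mean. H\"older's inequality gives Assumption~\ref{a:noise} for small $\lambda$.

In particular, Theorem~\ref{th:avg} applies to stable linear SA whose coefficients grow polynomially in the length of a stable M/M/1 queue. For the plain recursion driven by a geometrically ergodic chain, even the mean-square error can diverge \citep{borkar}.

\subsubsection{$Q$-learning with heavy-tailed rewards}
Consider asynchronous $Q$-learning along one trajectory of a finite Markov decision process with discount factor $\gamma_0<1$. Suppose that the state-action chain is irreducible with stationary law $\pi$, and that the rewards have finite variance. The mean operator is a contraction in $\|\cdot\|_\infty$. So Theorem~\ref{th:last} gives a sub-Gaussian maximal bound, even if there are ties among optimal actions.

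If each state has a unique optimal action, then $\bar G$ is Lipschitz and is affine near $Q^*$. Assumption~\ref{a:avg} holds with $A=\operatorname{diag}(\pi)(I-\gamma_0P^*)$, where $P^*$ is the state-action transition matrix of the optimal policy. The errors $\|y_k-Q^*\|_\infty$ then have the Gaussian quantiles of Corollary~\ref{cor:quantile}, with
\[
\Gamma=(I-\gamma_0P^*)^{-1}\operatorname{diag}(v/\pi)\,(I-\gamma_0P^*)^{-\top}.
\]
Here $v(s,a)$ is the variance, given $(s,a)$, of the reward plus the discounted optimal value of the next state.

\subsection{Proof sketch for Theorems~\ref{th:last} and~\ref{th:avg}}
Fix a horizon $n$ and a level $\ell$, and choose a truncation level $\tau$ as in Section~\ref{sec:challenges}.
\begin{itemize}
\item \textbf{Step 1 (Reduction to a martingale).} Up to a controlled error, weighted sums of the noise in \eqref{eq:alg} equal weighted sums of martingale differences of size $O(\tau)$, one per cycle. See Appendix~\ref{app:tech}.
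\item \textbf{Step 2 (Last iterate).} We sum the drift inequality with weights $\alpha_i^{-2}$ and stop when the error first becomes too large. This gives Theorem~\ref{th:last}. See Appendix~\ref{app:last}.
\item \textbf{Step 3 (Average).} With weights $\alpha_i^{-1}$, the drift inequality shows that the nonlinearity and the restarts contribute $o(\sqrt{n\ell})$. A deterministic lemma then identifies $k(y_k-x^*)$ with a martingale of covariance close to $k\Gamma$. See Appendix~\ref{app:avg}.
\end{itemize}

\section{Concentration without prior bounds}\label{sec:free}

\subsection{Main results}
Assumption~\ref{a:tune} asks for two upper bounds, and both are necessary. Below, an \emph{estimator} is any sequence of possibly randomized functions $y_k$ of $S_0,\dots,S_{k-1}$. It is \emph{consistent} on a class if $y_k\to x^*$ in probability on each instance of the class. Both classes below are scalar, have i.i.d.\ data, and satisfy Assumptions~\ref{a:noise}, \ref{a:lyap} and~\ref{a:avg} for every $p\ge2$.

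\begin{theorem}\label{th:imp}\leavevmode
\begin{enumerate}
\item \emph{(Known noise bound, unknown radius.)} Let $F(x,s)=sx+1$, with $S_k\in\{0,2\}$ and $\E S_k=q\in(0,1)$, so that $w\equiv1$. For every estimator that is consistent on this class, every $q$ and every $r>0$, we have $\PP(|y_k-x^*|>r)\ge q^k/2$ for all large $k$.
\item \emph{(Known radius, unknown noise bound.)} Let $F(x,s)=s$, where $S_k$ has all moments and $|\E S_k|\le1$. For every estimator that is consistent on this class, if $S_k$ is a centered lognormal variable, then $\PP(|y_k-x^*|>1/2)=e^{-o(k)}$.
\end{enumerate}
On these instances, there is no constant $C$ such that $\PP\big(|y_k-x^*|>C\sqrt{\log(2/\delta)/k}\big)\le\delta$ for all $k$ and $\delta$. In the second case, part 3 of Theorem~\ref{th:avg} also fails for some $L_k=o(k)$.
\end{theorem}

The loss can be made arbitrarily small by letting the safeguards grow slowly.

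\begin{theorem}\label{th:free}
Let Assumptions~\ref{a:noise}, \ref{a:lyap} and~\ref{a:avg} hold with $p>2$, and let $z\in(1/2,1)$ and $\alpha>0$. Take any non-decreasing unbounded sequence $1\le\omega_k\le\sqrt{k+1}$, and run \eqref{eq:alg} with $R_k=c_k=\log(2+\omega_k)$. Then part 1 of Theorem~\ref{th:avg} holds with $CR_k^{\,C}$ in place of $C$, part 2 holds, and part 3 holds whenever $L_k\le k/\omega_k$. Corollary~\ref{cor:quantile} holds whenever $\log(1/\delta_k)\le k/\omega_k$.
\end{theorem}

Apart from $p$, this algorithm uses no information about the problem. The proof is in Appendix~\ref{app:final}.

\subsection{Proof of Theorem~\ref{th:imp}}
In the first class, $x^*(q)=1/(1-q)$. Choose $q'\in(q,1)$ with $x^*(q')>x^*(q)+2r$. By consistency, the event $\{|y_k-x^*(q)|>r\}$ has probability tending to one under $q'$. Every sample of length $k$ is at least $q^k$ times as likely under $q$ as under $q'$. This proves part 1.

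For part 2, let $P$ be the centered lognormal law, so that $x^*=0$. For $v>1$ put
\[
P_v=(1-\kappa)P+\kappa P(\,\cdot\mid S>v),\qquad \kappa=1/\E_P[S\mid S>v]\le1/v.
\]
The law $P_v$ has mean $1$ and all moments. By convexity,
\[
\mathrm{KL}(P_v\|P)\le v^{-1}\log\big(1/P(S>v)\big),
\]
which tends to $0$ as $v\to\infty$. Let $E_k=\{|y_k|>1/2\}$. Consistency gives $P_v(E_k)\to1$, and the data processing inequality gives
\[
k\,\mathrm{KL}(P_v\|P)\ge P_v(E_k)\log\big(1/P(E_k)\big)-\log2 .
\]
Let $k\to\infty$ and then $v\to\infty$. This yields $P(E_k)=e^{-k\eta_k}$ with $\eta_k\to0$.

A sub-Gaussian bound at all levels would give $\PP(|y_k-x^*|>r)\le2e^{-kr^2/C^2}$. This contradicts part 1 for large $r$, and it contradicts part 2 for $r=1/2$. Finally, take $L_k=k\sqrt{\eta_k}+\sqrt k$. For large $k$ we have $P(|y_k|\ge\sqrt{L_k/k})\ge P(E_k)=e^{-o(L_k)}$, which violates the large deviation upper bound. \qed

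\section{Conclusion and Discussions}
Efficiency and light tails are compatible in stochastic approximation. One scalar budget and a restart rule give the averaged iterate the quantiles of the efficient Gaussian law, for heavy-tailed Markovian noise and for all confidence levels with $\log(1/\delta)=o(k)$.

Some questions remain. We identify the leading constant, but we do not optimize the lower-order terms or their dependence on the dimension and the mixing time. For $p=2$, the function $\eps$ depends on the tail of the noise and may decay slowly. Assumption~\ref{a:noise} does not cover general martingale-difference noise, or Harris chains whose cycles are only one-dependent. Finally, we do not know whether Theorem~\ref{th:free} extends to $p=2$.

\appendix

\section{Technical details from Section~\ref{sec:main}}\label{app:tech}

\subsection{Conventions}
We treat fixed and growing safeguards together. Assume only that $R_k$ and $c_k$ are non-decreasing, and that $R_k\ge R_*$ and $c_k\ge c_*$ for all $k\ge k_*$, where $k_*\ge1$. We put $\beta=1$ in the setting of Theorem~\ref{th:last}, and $\beta=0$ in the setting of Theorems~\ref{th:avg} and~\ref{th:free}.

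Fix an integer $n$ and a real $\ell$ with $1\le\ell\le n$, and put $t=n/\ell$. The letter $C$ denotes a quantity that may change from line to line and is at most $C_0(2+R_n+c_n)^{C_0}$. Here $C_0$ depends only on the model and on $\alpha,z,k_*$. Under Assumption~\ref{a:tune}, $C$ is therefore a constant.

The abbreviation \emph{w.h.p.}\ means with probability at least $1-e^{-\ell}/20$. Each such claim comes from exponential bounds applied at level $\ell+O(1)\le C\ell$. Each proof uses fewer than $20$ of these events.

We use two standard inequalities. The first is due to \citet{freedman}. If $X$ is a real martingale with $X_0=0$ and increments bounded by $b$, then
\begin{equation}\label{eq:freedman}
\PP\big(\exists j:\ X_j>\sqrt{2v\ell}+2b\ell,\ \langle X\rangle_j\le v\big)\le e^{-\ell}.
\end{equation}
Second, if $f_j\in[0,b]$ are independent, then $\E e^{f_j/b}\le e^{2\E f_j/b}$. Hence
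\begin{equation}\label{eq:chernoff}
\textstyle\sum_jf_j\le2\sum_j\E f_j+Cb\ell\qquad\text{w.h.p.}
\end{equation}

Write $e_k=x_k-x^*$, $M_k=M(e_k)$ and $\zeta_k=\hat G_k-\bar G(x_k)$. Let $I_k$ be the indicator of a restart at step $k$. For $k\le n$,
\[
|e_k|\le C,\qquad|\hat G_k|\le C\hat r_k,\qquad|\zeta_k|\le C(1+\hat r_k),\qquad\hat r_k\le r_k\le w(S_k).
\]
Also $\nabla M(0)=0$, so $|\nabla M(e)|\le K|e|$. Since $w\ge1$, we have $\nu_j\le Y_j$. Finally, $T_j\ge j$.

\medskip
\noindent\textbf{The truncation level.} In the \emph{regular case}, meaning $\beta=1$ or $p>2$, put
\[
\tau=t^{1/p},\qquad\theta=t^{1/p-1/2},\qquad\mu(v)=\E[Y_1^pe^{\lambda\nu_1};Y_1>v].
\]
In the \emph{critical case}, meaning $\beta=0$ and $p=2$, put
\begin{gather*}
\mu(v)=\E[Y_1^2e^{\lambda\nu_1};Y_1>v]+\E[W^2;W>v],\\
\theta^{-2}=\min\Big\{\sqrt t,\ \max\Big\{1,\tfrac12\log\frac1{\mu(t^{1/4})}\Big\}\Big\},\qquad\tau=\theta\sqrt t.
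\end{gather*}
In the critical case, $\theta=\theta(t)\le1$ is non-increasing and tends to $0$, and $\tau\ge t^{1/4}$. Since $se^s\le e^{2s}$, it follows that
\begin{equation}\label{eq:crit}
\mu(\tau)\,\theta^{-2}e^{\theta^{-2}}\le C.
\end{equation}
In both cases,
\begin{equation}\label{eq:tau}
\tau\ge1,\qquad\tau\ell=\theta\sqrt{n\ell},\qquad n\mu(\tau)\tau^{-p}\le C\ell.
\end{equation}

\subsection{Properties of the budget}

\begin{lemma}\label{l:budget}
For all $k$, we have $\sum_{i<k}\hat r_i^{\,p}\le kc_k$. Moreover, the total number $N$ of cycles that contain a clipped step satisfies $\PP(N\ge k_*+j)\le2^{-j}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:alg}, $c_k\le b_k=\sum_{i\le k}c_i-\sum_{i<k}\hat r_i^{\,p}$. This gives the first claim.

Let $U_j$ be the sum of $w(S_i)^p$ over cycle $j$, so that $\E U_1=c_*/2$. Fix $j_0\ge k_*$. Suppose that the first clipped step at or after $T_{j_0}$ is step $k$, and that it lies in cycle $j$. Then
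\[
r_k^p>b_k\ge(k-T_{j_0}+1)c_*-\sum_{i=T_{j_0}}^{k-1}r_i^p .
\]
Consequently, $U_{j_0}+\dots+U_j>(j-j_0+1)c_*$. The averages of i.i.d.\ variables form a reverse martingale. By Doob's inequality, the probability that this happens for some $j$ is at most $\E U_1/c_*=1/2$, conditionally on the cycles before $j_0$.

The indices of the successive cycles containing a clipped step are stopping times for the sequence of cycles. We can therefore apply the bound afresh after each of them. Only $k_*$ cycles have index below $k_*$, and the second claim follows.
\end{proof}

Call cycle $j$ \emph{heavy} if $j=0$ or $Y_j>\tau$, and \emph{light} otherwise. Let $\mathcal B$ be the set of times $i<n$ that lie in heavy cycles.

\begin{lemma}\label{l:heavy}
W.h.p., $|\mathcal B|\le C\ell$ and $\sum_{i\in\mathcal B}(1+\hat r_i)\le C\tau\ell$.
\end{lemma}

\begin{proof}
We have $|\mathcal B|\le\nu_0+\sum_{j=1}^n\nu_j\one\{Y_j>\tau\}$. By independence and \eqref{eq:tau},
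\[
\E e^{\lambda|\mathcal B|}\le\E[e^{\lambda\nu_0}]\big(1+\mu(\tau)\tau^{-p}\big)^n\le e^{C\ell}.
\]
Markov's inequality gives the first claim. In the regular case, H\"older's inequality and Lemma~\ref{l:budget} then give
\[
\sum_{i\in\mathcal B}\hat r_i\le|\mathcal B|^{1-1/p}(nc_n)^{1/p}\le C\tau\ell.
\]

In the critical case, let $N_\tau=\#\{i<n:w(S_i)>\tau\}$. By successive conditioning, Assumption~\ref{a:avg} and \eqref{eq:crit},
\[
\E e^{N_\tau/\theta^2}\le\exp\big(ne^{\theta^{-2}}\PP(W>\tau)\big)\le\exp\big(\ell\,\theta^{-2}e^{\theta^{-2}}\mu(\tau)\big)\le e^{C\ell}.
\]
So $N_\tau\le C\theta^2\ell$ w.h.p. Split $\mathcal B$ according to whether $w(S_i)\le\tau$. By Cauchy--Schwarz and Lemma~\ref{l:budget},
\[
\sum_{i\in\mathcal B}\hat r_i\le\tau|\mathcal B|+\sqrt{N_\tau\,nc_n}\le C\tau\ell.\qedhere
\]
\end{proof}

\subsection{The drift inequality}

\begin{lemma}\label{l:drift}
Let $a_i=\alpha_i^{-\beta}\nabla M(e_i)$. For $1\le k\le n$,
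\[
\frac{M_k}{\alpha_{k-1}^{1+\beta}}+\sum_{i<k}\frac{I_i}{\alpha_i^{1+\beta}}+\frac{(1-\beta)\eta}{2}\sum_{i<k}M_i
\le C+\sum_{i<k}\ip{a_i}{\zeta_i}+C\sum_{i<k}\alpha_i^{1-\beta}\hat r_i^{\,2}.
\]
\end{lemma}

\begin{proof}
If $|x|>R_*$, then $|x-x^*|>K|x^*|+\sqrt K$. Hence
\[
M(x-x^*)\ge K|x^*|^2+1\ge M(-x^*)+1.
\]
So a restart at a time $i\ge k_*$ lowers the Lyapunov function by at least $1$. Together with the smoothness of $M$ and Assumption~\ref{a:lyap}, this gives
\[
M_{i+1}+I_i\le(1-\eta\alpha_i)M_i+\alpha_i\ip{\nabla M(e_i)}{\zeta_i}+C\alpha_i^2\hat r_i^{\,2}+C\one\{i<k_*\}.
\]
Next, for all $i$ beyond a constant,
\[
\alpha_i^{-1-\beta}(1-\eta\alpha_i)\le\alpha_{i-1}^{-1-\beta}-(1-\beta)\eta/2.
\]
For $\beta=0$ this holds because $\alpha_i^{-1}-\alpha_{i-1}^{-1}\to0$. For $\beta=1$ it reads $(2i+1)/\alpha^2\le\eta(i+1)/\alpha$, which follows from $\alpha\eta\ge2$. Multiply the one-step inequality by $\alpha_i^{-1-\beta}$ and sum over $i<k$. The exceptional indices contribute at most $C$, since $M_i\le C$.
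\end{proof}

\subsection{Reduction to a bounded martingale}
Let $\mathcal H_j$ be the $\sigma$-field generated by cycles $0,\dots,j-1$. Both $T_j$ and $x_{T_j}$ are $\mathcal H_j$-measurable, and cycle $j$ is independent of $\mathcal H_j$. Put $\xi_0=0$ and, for $j\ge1$,
\[
\xi_j=\one\{T_j<n\}\Big(\Xi_j(x_{T_j})\one\{Y_j\le\tau\}-\E\big[\Xi_j(x_{T_j})\one\{Y_j\le\tau\}\mid\mathcal H_j\big]\Big).
\]
These are martingale differences. For $|x|,|x'|\le R_n$ we have $|\Xi_j(x)|\le CY_j$ and $|\Xi_j(x)-\Xi_j(x')|\le CY_j|x-x'|$. Thus
\begin{equation}\label{eq:xi}
|\xi_j|\le C\tau,\qquad\E\big[|\xi_j|^2\mid\mathcal H_j\big]\le C\tau^{\max\{2-p,\,0\}}.
\end{equation}
Let $J(k)=\#\{j\ge1:T_j<k\}$, and set
\[
\Delta_0=\tau\ell+n^{1-z},\qquad\Delta_1=\tau^2\ell.
\]

\begin{lemma}\label{l:noise}
W.h.p., the following holds for all $k\le n$, $H>0$ and $\kappa\in(0,1]$. Let $a_i$ be as in Lemma~\ref{l:drift}; when $\beta=0$, it may instead be any unit vector not depending on $i$. If $|a_i|\le H$ for all $i<k$, then
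\[
\Big|\sum_{i<k}\ip{a_i}{\zeta_i}-\sum_{j\le J(k)}\ip{a_{T_j}}{\xi_j}\Big|\le CH\tau\ell+\frac{C\Delta_\beta}{\kappa}+C\kappa\sum_{i<k}\frac{I_i}{\alpha_i^{1+\beta}}.
\]
\end{lemma}

\begin{proof}
We work on the events of Lemma~\ref{l:heavy} and on $\{N\le C\ell\}$, which holds w.h.p.\ by Lemma~\ref{l:budget}. Split the difference into the contributions of the cycles that start before $k$.

\medskip
\noindent\textbf{Heavy cycles.} There are at most $|\mathcal B|$ of these. By Lemma~\ref{l:heavy} and \eqref{eq:xi}, together they contribute at most $CH\tau\ell$.

\medskip
\noindent\textbf{Light cycles that contain a clipped step or have $T_{j+1}>k$.} There are at most $N+1$ of these, and each contributes at most $CH(Y_j+\tau)\le CH\tau$. Their total is at most $CH\tau\ell$.

\medskip
\noindent\textbf{The remaining cycles.} In such a cycle, $\zeta_i=G(x_i,S_i)-\bar G(x_i)$. Replacing $(a_i,x_i)$ by $(a_{T_j},x_{T_j})$ changes the sum over the cycle by at most $C\Phi_j$, where
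\[
\Phi_j=Y_j\max_{T_j\le i<T_{j+1}}\big(|a_i-a_{T_j}|+|a_{T_j}|\,|x_i-x_{T_j}|\big).
\]
After this replacement the sum equals $\ip{a_{T_j}}{\Xi_j(x_{T_j})}$. Since $\Xi_j(x)$ has mean zero,
\[
|\Xi_j(x_{T_j})-\xi_j|\le C\E[Y_1;Y_1>\tau]\le C\tau^{1-p}\mu(\tau).
\]
There are at most $n$ cycles, so by \eqref{eq:tau} these bias terms contribute at most $CH\tau\ell$. It remains to bound $\sum_j\Phi_j$. Note that $|x_{i+1}-x_i|\le C\alpha_iw(S_i)$ whenever $I_i=0$.

\medskip
\noindent\emph{Case $\beta=0$.} Here $\Phi_j\le CY_j\max_i|x_i-x_{T_j}|\le CY_j$. Put
\[
f_j=Y_j\min\{1,\alpha_jY_j\}\one\{Y_j\le\tau\}.
\]
If the cycle has no restart, then $\Phi_j\le Cf_j$, because $\alpha_{T_j}\le\alpha_j$. Suppose that it has a restart at time $i$. If $\alpha_iY_j\le\kappa$, then $Y_j\le\kappa/\alpha_i$. Otherwise $\min\{1,\alpha_jY_j\}\ge\kappa$, and so $Y_j\le f_j/\kappa$. In all cases,
\begin{equation}\label{eq:phi}
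\Phi_j\le\frac{Cf_j}{\kappa}+C\kappa\sum_{i=T_j}^{T_{j+1}-1}\frac{I_i}{\alpha_i^{1+\beta}}.
\end{equation}
The $f_j$ are independent, with $f_j\le\tau$ and $\E f_j\le C\alpha_j$. By \eqref{eq:chernoff}, $\sum_{j=1}^nf_j\le C\Delta_0$ w.h.p.

\medskip
\noindent\emph{Case $\beta=1$.} Now $\alpha_i^{-1}=(i+1)/\alpha$. Put $f_j=Y_j^2\one\{Y_j\le\tau\}$. If the cycle has no restart, then within it
\[
|a_{i+1}-a_i|\le K\alpha_i^{-1}|x_{i+1}-x_i|+\alpha^{-1}|\nabla M(e_{i+1})|\le Cw(S_i).
\]
Moreover, $|a_{T_j}|\,|x_i-x_{T_j}|\le C\alpha_{T_j}^{-1}\cdot\alpha_{T_j}Y_j$. Hence $\Phi_j\le CY_j^2$.

Suppose that the cycle has a restart at time $i$. Every $l$ in the cycle satisfies $|l-i|\le Y_j$, so $|a_l|\le C(\alpha_i^{-1}+Y_j)$. Therefore
\[
\Phi_j\le CY_j(\alpha_i^{-1}+Y_j)\le C\kappa\alpha_i^{-2}+CY_j^2/\kappa.
\]
So \eqref{eq:phi} holds again. Here $f_j\le\tau^2$ and $n\E f_1\le Cn\tau^{2-p}=C\tau^2\ell$. By \eqref{eq:chernoff}, $\sum_{j=1}^nf_j\le C\Delta_1$ w.h.p.

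\medskip
Summing \eqref{eq:phi} over the remaining cycles completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:last}}\label{app:last}
Here $\beta=1$ and $\tau\ell=n^{1/p}\ell^{1-1/p}$. Let $H=H_0\tau\ell$, where $H_0$ is a large constant chosen below. Let $k$ be the first time at which $|e_k|/\alpha_k>H$. For large $H_0$ we have $k\ge1$. Also $|a_i|\le KH$ for all $i<k$.

Consider the martingale with differences $\ip{a_{T_j}}{\xi_j}\one\{|a_{T_j}|\le KH\}$, $1\le j\le n$. By \eqref{eq:xi} and \eqref{eq:freedman}, its maximum is w.h.p.\ at most
\[
CH\big(\sqrt{n\tau^{2-p}\ell}+\tau\ell\big)\le CH\tau\ell .
\]
Since $p\le2$, Lemma~\ref{l:budget} gives $\sum_{i<n}\hat r_i^{\,2}\le(nc_n)^{2/p}\le C(\tau\ell)^2$.

Suppose that $k\le n$. Insert Lemma~\ref{l:noise} into Lemma~\ref{l:drift}, with $\kappa$ a small enough constant that the restart terms on the right are absorbed by those on the left. Using $\alpha_{k-1}\le2\alpha_k$, we obtain
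\[
H^2<\frac{|e_k|^2}{\alpha_k^2}\le\frac{4KM_k}{\alpha_{k-1}^2}\le C\big(H\tau\ell+(\tau\ell)^2\big).
\]
The constant $C$ does not depend on $H_0$, so this is impossible for large $H_0$. Thus, with probability at least $1-e^{-\ell}$,
\begin{equation}\label{eq:last}
|e_k|\le C\,n^{1/p}\ell^{1-1/p}/k\qquad\text{for all }1\le k\le n.
\end{equation}
If $\ell>n$, then \eqref{eq:last} holds surely, because $|e_k|\le C$.

Taking $n=k$ and $\ell=\log(e/\delta)$ proves the fixed-$k$ claim. For the maximal claim, apply \eqref{eq:last} with $n=2^j$ and $\ell=\log(e/\delta)+2\log(j+1)$, for $j\ge0$. The failure probabilities sum to less than $\delta$. For $n/2<k\le n$ we have $\ell\le C\ell(k,\delta)$, and the theorem follows. \qed

\section{Proof of Theorems~\ref{th:avg} and~\ref{th:free}}\label{app:avg}
Here $\beta=0$. For $t\ge1$ define
\[
\eps_0(t)=\max\big\{\theta(t),\ t^{-(1-z)/2},\ t^{-(z-1/2)}\big\},\qquad\eps(t)=\eps_0(t)^{1/4},
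\]
and put $\eps(t)=1$ for $t<1$. We write $\eps_0$ and $\eps$ for their values at $t=n/\ell$. Since $t\le n$,
\begin{equation}\label{eq:small}
\Delta_0\le2\eps_0\sqrt{n\ell},\qquad n^{-(1-z)/2}\le\eps_0,\qquad t^{-1/2}\le\eps_0.
\end{equation}

\subsection{A deterministic averaging lemma}
The next lemma is a pathwise form of the summation by parts of \citet{polyak}.

\begin{lemma}\label{l:det}
Suppose that $|e_k|\le C$ for $k\le n$, and that
\[
e_{k+1}=(I-\alpha_kA)e_k+\alpha_k(D_{k+1}-D_k),\qquad D_0=0.
\]
Let $m\ge1/\alpha_n$ be an integer, and put $\osc(D)=\max\{|D_i-D_j|:0\le i,j\le n,\ |i-j|\le m\}$. Then $E_k=\sum_{i<k}e_i$ satisfies
\[
\max_{k\le n}|AE_k-D_k|\le C\Big(\osc(D)+n^{z/2}+n^{-(1-z)/2}\max_{k\le n}|D_k|\Big).
\]
\end{lemma}

\begin{proof}
For $k\ge1$ put $u_k=e_k/\alpha_{k-1}$. Then
\[
u_{k+1}=B_ku_k+D_{k+1}-D_k,\qquad B_k=\frac{\alpha_{k-1}}{\alpha_k}(I-\alpha_kA).
\]
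The Lyapunov equation for $A$ gives a norm $|\cdot|_A$ and a number $b>0$ with $|I-sA|_A\le1-2bs$ for all small $s>0$. Also $0\le\alpha_{k-1}/\alpha_k-1\le1/k=o(\alpha_k)$. So for all $k$ beyond a constant,
\[
|B_k|_A\le1-b\alpha_k,\qquad|B_k-I|_A\le C\alpha_k.
\]
Set $D_j=0$ for $j<0$, and let $\bar D_k=m^{-1}\sum_{j=0}^{m-1}D_{k-j}$. Then $|D_k-\bar D_k|\le\osc(D)$ and $|\bar D_{k+1}-\bar D_k|\le\osc(D)/m\le\alpha_k\osc(D)$. The sequence $s_k=u_k-(D_k-\bar D_k)$ satisfies
\[
s_{k+1}=B_ks_k+(B_k-I)(D_k-\bar D_k)+\bar D_{k+1}-\bar D_k.
\]
Therefore $|s_{k+1}|_A\le(1-b\alpha_k)|s_k|_A+C\alpha_k\osc(D)$. By induction, $|u_k|\le C(1+\osc(D))$ for all $k\le n$.

Let $g_i=\alpha_i^{-1}-\alpha_{i-1}^{-1}$. This sequence is positive and decreasing, with $g_i\le Ci^{z-1}$. Divide the recursion by $\alpha_i$ and sum by parts to get
\[
AE_k-D_k=\frac{e_0}{\alpha_0}-u_k+\sum_{i=1}^{k-1}g_ie_i .
\]
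Put $k_1=\lceil\sqrt n\rceil$ and $E^*=\max_{k\le n}|E_k|$. In the last sum, the terms with $i<k_1$ contribute at most $Cn^{z/2}$. By Abel's inequality, the other terms contribute at most $2g_{k_1}E^*$. Hence
\[
\max_{k\le n}|AE_k-D_k|\le C\big(\osc(D)+n^{z/2}\big)+2g_{k_1}E^*,\qquad g_{k_1}\le Cn^{-(1-z)/2}.
\]
For $n$ beyond a constant, $2g_{k_1}|A^{-1}|\le1/2$. Then $E^*\le C(\max_k|D_k|+\osc(D)+n^{z/2})$, and substituting this proves the claim. For smaller $n$ we have $E^*\le C$, and the claim is immediate.
\end{proof}

\subsection{Martingale approximation of the average}
Let $X_j=\xi_1+\dots+\xi_j$ for $j\le n$. By \eqref{eq:xi}, this martingale has increments at most $C\eps\sqrt{n/\ell}$ and conditional covariances of norm at most $C$. Also $X_{J(n)}=X_n$.

\begin{proposition}\label{p:lin}
With probability at least $1-e^{-\ell}$,
\[
\max_{1\le k\le n}\big|k(y_k-x^*)-A^{-1}X_{J(k)}\big|\le C\eps\sqrt{n\ell}\qquad\text{and}\qquad\big|\langle X\rangle_n-n\Sigma\big|\le C\eps^2n.
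\]
\end{proposition}

\begin{proof}
\textbf{Step 1 (Squared errors and restarts).} Let $a_i=\nabla M(e_i)$, so that $|a_i|\le C$. By \eqref{eq:xi}, the variable $\ip{a_{T_j}}{\xi_j}$ is bounded by $C\tau$, and its conditional variance is at most $C'M_{T_j}$ for some quantity $C'$ of type $C$. Take $s=1/(C_1\tau)$, where $C_1$ is large enough that $s|\ip{a_{T_j}}{\xi_j}|\le1$ and $sC'\le\eta/4$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the process
\[
J\mapsto\exp\Big(s\sum_{j=1}^J\ip{a_{T_j}}{\xi_j}-s^2C'\sum_{j=1}^JM_{T_j}\Big)
\]
is a supermartingale. By Ville's inequality, w.h.p.,
\[
\sum_{j\le J(n)}\ip{a_{T_j}}{\xi_j}\le\frac\eta4\sum_{i<n}M_i+C\tau\ell.
\]
Next, $\hat r_i^{\,2}\le1+\hat r_i^{\,p}$. So Lemma~\ref{l:budget} gives $\sum_{i<k}\hat r_i^{\,2}\le Ck$ for all $k\le n$. Since $\alpha_i$ decreases, summation by parts gives $\sum_{i<n}\alpha_i\hat r_i^{\,2}\le Cn^{1-z}$.

Insert these bounds and Lemma~\ref{l:noise} into Lemma~\ref{l:drift} at $k=n$. Take $H=C$, and take $\kappa=1/C$ small enough to absorb the restart terms. We obtain
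\begin{equation}\label{eq:energy}
\sum_{i<n}\Big(|e_i|^2+\frac{I_i}{\alpha_i}\Big)\le C\Delta_0.
\end{equation}

\medskip
\noindent\textbf{Step 2 (Linearization).} We have $e_{i+1}=e_i+\alpha_i(\bar G(x_i)+\zeta_i)-I_ix_i'$. This is the recursion of Lemma~\ref{l:det}, with
\[
D_k=\sum_{i<k}\Big(\zeta_i+\big[\bar G(x_i)+Ae_i\big]-\frac{I_ix_i'}{\alpha_i}\Big).
\]
By Lemma~\ref{l:budget} and $z>1/p$, we have $\alpha_i\hat r_i\le C$, and so $|x_i'|\le C$. The term in brackets has norm at most $K|e_i|^2$. Apply Lemma~\ref{l:noise} to all constant unit vectors with $\kappa=1$, and use \eqref{eq:energy} and \eqref{eq:small}. This gives
\begin{equation}\label{eq:DX}
\max_{k\le n}|D_k-X_{J(k)}|\le C\Delta_0\le C\eps_0\sqrt{n\ell}.
\end{equation}
By \eqref{eq:freedman} applied to each coordinate, $\max_{j\le n}|X_j|\le C\sqrt{n\ell}$ w.h.p.

Let $m=\lceil\max\{1/\alpha_n,\eps_0^2n\}\rceil$. By \eqref{eq:small}, $m\le C\eps_0^2n$. Divide the indices $j\le n$ into at most $1+\eps_0^{-2}$ blocks of length $m$. Apply \eqref{eq:freedman} to each block, coordinate and sign, at level $\ell'=C\ell\log(e/\eps_0)$. A union bound shows that, w.h.p.,
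\[
\osc(X)\le C\big(\sqrt{m\ell'}+\tau\ell'\big)\le C\eps_0\log(e/\eps_0)\sqrt{n\ell}\le C\eps\sqrt{n\ell}.
\]
Since $J(k+1)-J(k)\in\{0,1\}$, the same bound holds for $k\mapsto X_{J(k)}$. By \eqref{eq:DX}, it also holds for $D$. Lemma~\ref{l:det}, together with \eqref{eq:small} and \eqref{eq:DX}, now gives the first claim.

\medskip
\noindent\textbf{Step 3 (Covariance).} We have $\E[Y_1^2;Y_1>\tau]\le C\theta^2$. In the critical case this follows from \eqref{eq:crit}. For $p>2$ it follows from $\tau^{2-p}=\theta^2$. So for $|x|\le R_n$, the $L^2$ distance between $\Xi_1(x)\one\{Y_1\le\tau\}$ and $\Xi_1(x^*)$ is at most $C(|x-x^*|+\theta)$. Both variables have $L^2$ norm at most $C$. Hence, on $\{T_j<n\}$,
\[
\big|\E[\xi_j\xi_j^\top\mid\mathcal H_j]-(\E\nu_1)\Sigma\big|\le C\big(|e_{T_j}|+\theta\big).
\]
By Cauchy--Schwarz, \eqref{eq:energy} and \eqref{eq:small}, we have $\sum_{i<n}|e_i|\le C\sqrt{n\Delta_0}\le Cn\sqrt{\eps_0}$. Therefore
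\[
\big|\langle X\rangle_n-J(n)(\E\nu_1)\Sigma\big|\le Cn\sqrt{\eps_0}.
\]

It remains to count the cycles. For $|s|\le\lambda/2$ we have $\E e^{s(\nu_1-\E\nu_1)}\le e^{Cs^2}$. Take $s=\pm\frac\lambda2\sqrt{\ell/n}$ in Doob's inequality, and use that $\nu_0\le C\ell$ w.h.p. This shows that, w.h.p.,
\[
\max_{j\le n}|T_j-j\E\nu_1|\le C\sqrt{n\ell}.
\]
Since $T_{J(n)}<n\le T_{J(n)+1}$, it follows that $|J(n)\E\nu_1-n|\le C\sqrt{n\ell}\le Cn\eps_0$. As $\eps_0\le\sqrt{\eps_0}=\eps^2$, the second claim follows.
\end{proof}

\subsection{Completing the proofs}\label{app:final}

\begin{proof}[Proof of Theorem~\ref{th:avg}]
\emph{Part 1.} Let $\ell=\log(2/\delta)$. If $\ell>k$, the claim follows from $|y_k-x^*|\le C$. Otherwise take $n=k$, and apply \eqref{eq:freedman} to the martingale $\ip{u}{A^{-1}X_j}$ with
\[
v=n\big(u^\top\Gamma u+C\eps^2\big),\qquad b=C\eps\sqrt{n/\ell}.
\]
Combine this with Proposition~\ref{p:lin}. With probability at least $1-2e^{-\ell}$,
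\begin{equation}\label{eq:dir}
\max_{1\le i\le n}\,i\,\ip{u}{y_i-x^*}\le\big(\sqrt{2u^\top\Gamma u}+C\eps\big)\sqrt{n\ell}.
\end{equation}
Taking $i=k$ proves part 1.

\medskip
\noindent\emph{Parts 2 and 3.} Let $L=L_k$, and take $L=1$ for part 2. Put $t_k=k/L$ and
\[
B=B_k=\min\big\{\sqrt{t_k},\ 1/\eps(\sqrt{t_k})\big\}\longrightarrow\infty.
\]
The only fact about the constants that we use below is that
\begin{equation}\label{eq:cond}
C^2/B_k\to0\quad\text{for every quantity of type }C.
\end{equation}
Under Assumption~\ref{a:tune} this is clear.

Apply Proposition~\ref{p:lin} with $n=k$ and $\ell=BL$. Then $\eps(k/\ell)\le\eps(\sqrt{t_k})\le1/B$. So the increments of $X$ are uniformly $o(\sqrt{k/L})$. Moreover, on an event $\mathcal E$ with $\PP(\mathcal E^c)\le e^{-BL}$,
\begin{equation}\label{eq:approx}
k(y_k-x^*)=A^{-1}X_k+o\big(\sqrt{kL}\big),\qquad\langle X\rangle_k=k\Sigma+o(k),
\end{equation}
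with deterministic bounds on the error terms. For $L=1$, the central limit theorem for martingale arrays \citep[Corollary 3.1]{hh} gives $X_k/\sqrt k\Rightarrow N(0,\Sigma)$. This proves part 2.

Now let $L\to\infty$. Fix $u\in\R^d$, and define
\[
V=\sqrt{L/k}\,\ip{u}{X_k},\qquad\Psi=\sum_{j=1}^k\log\E\big[e^{\sqrt{L/k}\,\ip{u}{\xi_j}}\mid\mathcal H_j\big].
\]
Then $\E e^{V-\Psi}=1$. The exponents in $\Psi$ are centered and uniformly $o(1)$, so
\[
\Psi=\big(\tfrac12+o(1)\big)\frac Lk\,u^\top\langle X\rangle_ku,\qquad0\le\Psi\le CL.
\]
The same facts for $2u$ give $\E e^{2V}\le e^{CL}$. By Cauchy--Schwarz,
\[
\E[e^{V-\Psi};\mathcal E^c]\le\E[e^V;\mathcal E^c]\le e^{CL-BL/2}\longrightarrow0.
\]
On $\mathcal E$ we have $\Psi=L(\frac12u^\top\Sigma u+o(1))$, and $\E[e^{V-\Psi};\mathcal E]\to1$. Hence
\[
L^{-1}\log\E e^V\longrightarrow\tfrac12u^\top\Sigma u.
\]
This limit is finite and differentiable in $u$. The G\"artner--Ellis theorem \citep[Theorem 2.3.6]{dz} therefore gives the stated large deviation principle for $A^{-1}X_k/\sqrt{kL}$. By \eqref{eq:approx} and $B\to\infty$, this sequence is exponentially equivalent to $\sqrt{k/L}\,(y_k-x^*)$ at speed $L$. So the latter satisfies the same principle \citep[Theorem 4.2.13]{dz}.
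\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quantile}]
It suffices to treat subsequences along which $\delta_k$ converges. If the limit is positive, the claim follows from part 2 of Theorem~\ref{th:avg}. Indeed, $\|N(0,\Gamma)\|$ has a continuous distribution function that is strictly increasing on $[0,\infty)$.

If $\delta_k\to0$, take $L_k=\log(1/\delta_k)$ along the subsequence. The infimum of the rate function over $\{\|v\|>r\}$ and over $\{\|v\|\ge r\}$ is $r^2/(2\sigma^2)$. Part 3 thus gives, for every $r>0$,
\[
L_k^{-1}\log\PP\big(\sqrt k\,\|y_k-x^*\|>r\sqrt{L_k}\big)\longrightarrow-\frac{r^2}{2\sigma^2}.
\]
Hence $q_k(\delta_k)\sim\sigma\sqrt{2L_k}$. The vector $N(0,\Gamma)/\sqrt{L_k}$ satisfies the same large deviation principle, so $q_\Gamma(\delta_k)\sim\sigma\sqrt{2L_k}$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Let $\rho\in(0,1)$. Choose a finite subset $\mathcal U$ of the dual unit ball such that $\|v\|\le(1+\rho)\max_{u\in\mathcal U}\ip uv$ for all $v$. For $j\ge0$ put
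\[
n_j=\lfloor(1+\rho)^j\rfloor,\qquad\ell_j=\log(1/\delta)+(1+\rho)\log(j+1)+C_\rho,
\]
where $C_\rho\ge1$ is so large that $2|\mathcal U|\sum_je^{-\ell_j}\le\delta$. With probability at least $1-\delta$, inequality \eqref{eq:dir} holds for all $u\in\mathcal U$ and all pairs $(n_j,\ell_j)$ with $\ell_j\le n_j$. Its constant now depends also on the norm.

Given $k$, take the least $j$ with $k\le n_j$. Then $n_j\le(1+\rho)k$ and $\ell_j\le(1+\rho)\ell(k,\delta)+C_\rho'$. Choose $t_\rho\ge1$ with $C\eps(t_\rho)\le\rho$. If $n_j/\ell_j\ge t_\rho$, then
\[
\|y_k-x^*\|\le(1+\rho)(\sigma+\rho)\frac{\sqrt{2n_j\ell_j}}{k}\le(1+\rho)^2(\sigma+\rho)\sqrt{\frac{2\ell(k,\delta)}{k}}+\frac{C_\rho''}{\sqrt k}.
\]
Otherwise $k\le t_\rho\ell_j$, and $\|y_k-x^*\|\le C\le C_\rho''\,\ell(k,\delta)/k$. Since $\rho$ is arbitrary, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
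The sequences $R_k=c_k$ increase to infinity, so $k_*$ is finite and all the preceding lemmas apply. At horizon $k$, every quantity of type $C$ is at most a constant times a fixed power of $R_k=\log(2+\omega_k)$. This gives part 1 of Theorem~\ref{th:avg} in the stated form.

For parts 2 and 3 we have $t_k\ge\omega_k$ for $k\ge2$, and so $C\le t_k^{o(1)}$. Since $p>2$, we have $\eps(t)=t^{-\gamma}$ for $t\ge1$, and so $B_k=t_k^{\gamma/2}$. Thus \eqref{eq:cond} holds. The proofs of parts 2 and 3 and of Corollary~\ref{cor:quantile} then apply unchanged in the stated range.
\end{proof}

\end{document}
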